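\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PM}{\mathbb P}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf A short proof of the stability of rarefaction for stochastic viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
A theorem of Dong, Huang and Su states that solutions of a one-dimensional viscous conservation law with nonlinear conservative noise approach the rarefaction wave in $L^\infty$ at the almost sure rate $t^{-1/4+\epsilon}$, provided they have local $H^2$ regularity. We give a short proof that needs no estimate on second derivatives. It applies to weak solutions with data of any size and yields the rate $t^{-1/4}\ln^{1/2}t$, almost surely and, for bounded data, in expectation. The main observation is that the largest drop $\sup_{x<y}(u(t,x)-u(t,y))$ is nonincreasing in time along almost every path. With this fact, the $L^2$ energy estimate gives the decay.

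\section{Introduction}

Conservative noise perturbs the flux of a conservation law, and it is natural to ask which wave patterns persist under such a perturbation. For a strictly convex flux $f$ and states $u_-<u_+$, the Riemann problem for $u_t+f(u)_x=0$ is solved by the rarefaction wave
\[
u^r(t,x)=\begin{cases}
u_-, & x\le f'(u_-)t,\\
(f')^{-1}(x/t), & f'(u_-)t<x<f'(u_+)t,\\
u_+, & x\ge f'(u_+)t.
\end{cases}
\]
Il'in and Oleinik \cite{IO} showed that this wave also attracts solutions of the viscous equation. Dong, Huang and Su \cite{DHS} recently studied the same question for
\begin{equation}\label{eq}
\begin{cases}
du+f(u)_x\,dt=\big(b(u)u_x\big)_x\,dt+\sum_{i=1}^\infty\sigma_i(u)_x\circ dB_i(t),\quad x\in\R,\\
u(0)=u_0,\qquad u_0(\pm\infty)=u_\pm .
\end{cases}
\end{equation}
The $B_i$ are independent Brownian motions on a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\PM)$, and the noise is of Stratonovich type. We keep their hypotheses:
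\begin{enumerate}
\item[(H1)] $b\in C^1$ and $b\ge\mu$ for a constant $\mu>0$;
\item[(H2)] $f\in C^2$ and $f''\ge\alpha$ for a constant $\alpha>0$;
\item[(H3)] $\sum_{i}\|\sigma_i'\|^2_{H^2(-N,N)}<\infty$ for every $N>0$.
\end{enumerate}

\subsection{Main Results}

The main theorem of \cite{DHS}, its Theorem 1.1, states that $\|u(t)-u^r(t)\|_{L^\infty}=O(t^{-1/4+\epsilon})$ almost surely for every $\epsilon>0$. It assumes that almost surely $u-\bar u\in L^2_{\rm loc}((0,\infty);H^2(\R))$, where $\bar u$ is a smoothed rarefaction wave. Our first theorem contains this statement and drops the $H^2$ assumption. Throughout, a solution is a weak solution in the energy class (Definition \ref{def}).

\begin{theorem}\label{thm1}
Under {\rm(H1)--(H3)}, every solution $u$ of \eqref{eq} satisfies
\[
\|u(t)-u^r(t)\|_{L^\infty(\R)}=O\big(t^{-1/4}\ln^{1/2}t\big)\quad\text{as }t\to\infty,\qquad\PM\text{-a.s.}
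\]
\end{theorem}

We deduce it from a quantitative estimate for bounded data.

\begin{theorem}\label{thm2}
Under {\rm(H1)--(H3)}, let $u$ be a solution of \eqref{eq} with $\|u_0\|_{L^\infty}\le K$ a.s.\ for a constant $K$. There are a constant $C=C(K,u_\pm,b,f,\sigma)$ and a random variable $Z\ge0$, with $\PM(Z>z)\le e^{-z}$ for $z\ge0$, such that almost surely, for all $t>0$,
\begin{equation}\label{main}
\|u(t)-u^r(t)\|_{L^\infty(\R)}\le C(1+t)^{-1/4}\Lambda(t)^{1/2},
\end{equation}
where $\Lambda(t):=\|u_0-u^r(1)\|_{L^2(\R)}^2+\ln(2+t)+Z$.
\end{theorem}

\begin{remark}
For deterministic $u_0$, taking expectations in \eqref{main} gives
\[
\E\|u(t)-u^r(t)\|_{L^\infty(\R)}\le C_{u_0}(1+t)^{-1/4}\ln^{1/2}(2+t).
\]
This is the $L^\infty$ estimate of \cite[Theorem 1.2]{DHS}, without the smallness condition. The other results of \cite{DHS}, on existence, gradient decay and uniqueness, are neither used nor reproved here.
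\end{remark}

\subsection{Main Difficulties and Strategies}

\subsubsection{Main Difficulties}

Let $\phi$ be the difference between the solution and the wave. The energy estimate gives $\int_0^t\|\phi\|_{L^\infty}^4\,ds=O(\ln^2t)$, so the desired rate holds at most times. The difficulty is to exclude spikes at the remaining times. The norm $\|\phi\|_{L^\infty}$ need not be monotone, because the wave does not solve \eqref{eq}. The norm $\|\phi_x\|_{L^2}$ is hard to control, because It\^o's formula for its square produces the term $\sum_i\int\sigma_i''(u)^2u_x^4\,dx$, which scales like the dissipation. In \cite{DHS} this term is handled by $L^p$ decay estimates for large $p$, a differentiated energy estimate and a stochastic area inequality.

\subsubsection{Strategies}

We replace these three tools by one quantity, the \emph{drop}
\begin{equation}\label{drop}
D(t):=\esssup_{x<y}\big(u(t,x)-u(t,y)\big)^+,
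\end{equation}
which vanishes exactly when $u(t)$ is nondecreasing.
\begin{enumerate}
\item \textbf{The drop never increases.} This is a maximum principle for $u(t,x)-u(t,y)$ on the half-plane $\{x<y\}$. The wave plays no part in it.
\item \textbf{The drop decays.} The wave is nondecreasing, so $D\le2\|\phi\|_{L^\infty}$. Hence $tD(t)^4\le\int_0^tD^4\,ds=O(\ln^2t)$.
\item \textbf{The drop controls the perturbation.} The wave has slope $O(1/t)$, so a spike of $\phi$ much higher than $D(t)$ must be wide. The $L^2$ bound excludes wide spikes.
\end{enumerate}

\subsection{Related Literature}

Deterministic rates of convergence to rarefaction waves go back to Harabetian \cite{Ha} and to Hattori and Nishihara \cite{HN}. For conservation laws with stochastic flux, see Lions, Perthame and Souganidis \cite{LPS} for well-posedness, and Gess and Souganidis \cite{GS} for long-time behavior on the torus. The closest works are \cite{DHS} and its predecessor \cite{DHS0}, which treats the Burgers equation with linear transport noise. Our energy estimate, Lemma \ref{energy}, is theirs, including the use of an exponential martingale \cite[Lemma 2.6]{DHS}. We prove it in full.

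The proof that the drop is monotone adapts known devices. Treating $u(t,x)-u(t,y)$ as the solution of a parabolic equation on a half-plane is due to Kru\v zkov \cite{Kz}; see also Andrews and Clutterbuck \cite{AC}. For smooth deterministic solutions, the monotonicity follows from that device and the classical maximum principle, and it is akin to the nonincrease of the lap number \cite{Ma}. Proving maximum principles for SPDEs by mollification and It\^o's formula is the method of Krylov \cite{Kr1,Kr2}. Integrating the cross variation of the noise by parts is familiar from uniqueness proofs, for example that of Dareiotis and Gess \cite{DG}. What we add is the monotonicity of the drop for weak solutions of \eqref{eq}, and its use in place of a gradient bound.

\subsection{Organization of the Paper}

Section \ref{setup} defines solutions and proves the $L^\infty$ and $L^2$ bounds. Section \ref{twopoint} shows that the drop is monotone, and Section \ref{decay} proves the two theorems. The Appendix justifies It\^o's formula for weak solutions.

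\section{A Priori Estimates and Asymptotic Behavior}

\subsection{Set Up and A Priori Estimates}\label{setup}

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$, and a dot for the scalar product of $\ell^2$. By (H3) and the Sobolev embedding, $\sigma'=(\sigma_i')_i$ is a continuous map from $\R$ to $\ell^2$. This is all we need from (H3). Put $a:=b+\frac12|\sigma'|^2$. As in \cite{DHS}, equation \eqref{eq} is read in its It\^o form
\begin{equation}\label{ito}
du=A\,dt+h\cdot dB,\qquad A:=\big(a(u)u_x\big)_x-f(u)_x,\qquad h:=\sigma'(u)u_x .
\end{equation}

Only first derivatives of the wave will appear, so we do not smooth it. Set
\[
U(t,x):=u^r(1+t,x),\qquad\phi:=u-U .
\]
The function $U$ is Lipschitz, and its explicit form gives
\begin{equation}\label{U}
U_t+f(U)_x=0,\qquad 0\le U_x\le\frac1{\alpha(1+t)},\qquad\int_\R U_x\,dx=u_+-u_- .
\end{equation}
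In particular $|U_t|\le C/(1+t)$. Since $u^r(t)=U(t-1)$, it follows that
\begin{equation}\label{U2}
\|U_x(t)\|^2\le\frac C{1+t}\quad(t\ge0),\qquad\|U(t)-u^r(t)\|_\infty\le\frac Ct\quad(t\ge1).
\end{equation}

\begin{dfn}\label{def}
An adapted process $u$ is a \emph{solution} of \eqref{eq} if, almost surely,
\begin{enumerate}
\item[(i)] $\phi\in C([0,\infty);L^2(\R))\cap L^2_{\rm loc}([0,\infty);H^1(\R))$;
\item[(ii)] equation \eqref{ito} holds for $t>0$ in the usual variational sense: $A$ and $h$ are locally square integrable on $(0,\infty)$ with values in $H^{-1}(\R)$ and $L^2(\R;\ell^2)$ respectively, and the integrated equation holds in $H^{-1}(\R)$ between any two positive times.
\end{enumerate}
\end{dfn}

The initial value $u_0=u(0)$ may be random and unbounded. For a.e.\ $t$, the function $u(t)$ is continuous, has limits $u_\pm$ at $\pm\infty$, and satisfies $u_x\in L^2$. All integrations by parts in this section take place at such times.

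\begin{remark}
The profile $\bar u$ of \cite{DHS} is the inviscid solution with a $\tanh$ initial value. It is Lipschitz and nondecreasing in $x$, and it approaches $u_\pm$ exponentially, locally uniformly in $t$. Thus $\bar u-U$ belongs to the space in (i), and (i) is the class of \cite[Definition 2.1]{DHS} without its moment condition. The integrability in (ii) is the standard hypothesis of It\^o's formula for $\|\phi\|^2$, and is tacit in \cite{DHS}. It follows from (i) whenever $u$ is bounded, as it is throughout the proofs there.
\end{remark}

We apply It\^o's formula to three functionals. The routine justification is in the Appendix.

\begin{lemma}[It\^o's formula]\label{chain}
Let $u$ be a solution and let $\eta\in C^2(\R)$ have a bounded second derivative. Consider any of the following cases:
\begin{enumerate}
\item[\rm(a)] $O=\R$, $\psi=1$, $w=u$, and $\eta=0$ on $[u_-,u_+]$;
\item[\rm(b)] $O=\R$, $\psi=1$, $w=\phi$, and $\eta(r)=r^2$;
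\item[\rm(c)] $O=\{(x,y):x<y\}$, $\psi=e^{-|x|-|y|}$, $w=u(t,x)-u(t,y)$, $\eta'(0)=0$, and $u$ is bounded.
\end{enumerate}
Write $dw=A_w\,dt+h_w\cdot dB$. Then $\int_O\eta(w)\psi$ is continuous on $[0,\infty)$, and for $t>0$
\begin{equation}\label{chainf}
d\int_O\eta(w)\psi=\Big(\langle A_w,\eta'(w)\psi\rangle+\frac12\int_O\eta''(w)|h_w|^2\psi\Big)dt+\Big(\int_O\eta'(w)h_w\psi\Big)\cdot dB .
\end{equation}
The bracket is the integral over $O$ in which the second-order terms of $A_w$ are integrated by parts once, with no boundary term. If $u$ is bounded, \eqref{chainf} holds from $t=0$.
\end{lemma}

\begin{lemma}[$L^\infty$ bound]\label{max}
Almost surely, $\|u(t)\|_\infty$ is nonincreasing on $[0,\infty)$ and finite for all $t>0$.
\end{lemma}

\begin{proof}
Fix a rational $k>\max|u_\pm|$. In Lemma \ref{chain}(a), take a convex $\eta\ge0$ whose zero set is $[-k,k]$. For every $g\in C^1(\R)$,
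\[
\int_\R\eta'(u)g(u)_x\,dx=\int_{u_-}^{u_+}\eta'(r)g'(r)\,dr=0 .
\]
So the flux term and the stochastic integral vanish. The It\^o correction cancels the part $\frac12|\sigma'|^2$ of $a$, which leaves
\[
d\int_\R\eta(u)\,dx=-\int_\R\eta''(u)b(u)u_x^2\,dx\,dt\le0 .
\]
Hence, almost surely, $\|u(s)\|_\infty\le k$ implies $\|u(t)\|_\infty\le k$ for all $t\ge s\ge0$ and all such $k$. Since $\|u(s)\|_\infty\ge\max|u_\pm|$, this proves monotonicity. The norm is finite for a.e.\ $t$, and therefore for all $t>0$.
\end{proof}

\begin{remark}
This bound takes the place of the inequality $\|u(t)-\bar u(t)\|_\infty\le\|u_0-\bar u(0)\|_\infty$ stated in \cite[Lemma 2.1]{DHS}. That inequality cannot hold in general: for $u_0=\bar u(0)$, it would make the inviscid profile $\bar u$ a solution of \eqref{eq}.
\end{remark}

From here through the proof of Theorem \ref{thm2}, we assume $\|u_0\|_\infty\le K$ a.s. Then $|u|\le K$ and $|U|\le K$ at all times. Constants denoted by $C$ depend only on $K$, $u_\pm$ and the coefficients.

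\begin{lemma}[Energy estimate]\label{energy}
There is a random variable $Z\ge0$ with $\PM(Z>z)\le e^{-z}$ such that, almost surely, for all $t\ge0$,
\[
\|\phi(t)\|^2+\int_0^t\|\phi_x\|^2\,ds\le C\Lambda(t),\qquad\Lambda(t)=\|\phi(0)\|^2+\ln(2+t)+Z .
\]
\end{lemma}

\begin{proof}
For $g\in C^1(\R)$, the function $\int_U^u(g(u)-g(r))\,dr$ vanishes at $x=\pm\infty$, and its $x$-derivative is $\phi\,g(u)_x-(g(u)-g(U))U_x$. Therefore
\[
\int_\R\phi\,g(u)_x\,dx=\int_\R\big(g(u)-g(U)\big)U_x\,dx .
\]
We have $d\phi=(A+f(U)_x)\,dt+h\cdot dB$. Lemma \ref{chain}(b) and this identity, for $g=f$ and $g=\sigma_i$, give
\begin{align*}
d\|\phi\|^2={}&\int_\R\big(-2b(u)u_x^2+2a(u)u_xU_x\big)\,dx\,dt\\
&-2\int_\R\big(f(u)-f(U)-f'(U)\phi\big)U_x\,dx\,dt+dM,
\end{align*}
where $M(0)=0$ and $dM=2\big(\int_\R(\sigma(u)-\sigma(U))U_x\,dx\big)\cdot dB$.

Since $u_x=\phi_x+U_x$, (H1) and Young's inequality bound the first integrand by $-\mu\phi_x^2+CU_x^2$. By (H2), the flux term is at most $-\alpha\int_\R\phi^2U_x\,dx\,dt$. By the Cauchy--Schwarz inequality and \eqref{U},
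\[
\frac{d}{dt}\langle M\rangle\le C\Big(\int_\R|\phi|U_x\,dx\Big)^2\le C\int_\R\phi^2U_x\,dx .
\]
So the flux term is at most $-\frac\lambda2\,d\langle M\rangle$ for a constant $\lambda>0$. Integrating in time and using \eqref{U2}, we find
\[
\|\phi(t)\|^2+\mu\int_0^t\|\phi_x\|^2\,ds\le\|\phi(0)\|^2+C\ln(1+t)+\lambda^{-1}Z,
\]
where $Z:=\sup_{t\ge0}\big(\lambda M(t)-\frac{\lambda^2}2\langle M\rangle_t\big)$. The process $\exp(\lambda M-\frac{\lambda^2}2\langle M\rangle)$ is a nonnegative supermartingale starting at $1$. The maximal inequality gives $\PM(Z>z)\le e^{-z}$.
\end{proof}

\subsection{The Two-Point Maximum Principle}\label{twopoint}

\begin{lemma}[Monotonicity of the drop]\label{mono}
Almost surely, the function $D$ defined in \eqref{drop} is nonincreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Write $u=u(t,x)$, $v=u(t,y)$ and $w=u-v$, so that $|\nabla w|^2=u_x^2+v_y^2$. Let $O=\{x<y\}$ and $\psi=e^{-|x|-|y|}$, and note that $|\psi_x|=|\psi_y|=\psi$ a.e. Fix a rational $k>0$ and set
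\[
\eta(r):=\big((r-k)^+\big)^3,\qquad F(t):=\int_O\eta(w)\psi .
\]
Then $F(t)=0$ if and only if $D(t)\le k$. It therefore suffices to show that, almost surely, $F$ stays at zero once it vanishes.

\medskip
\textbf{Step 1. It\^o's formula.}
Since $|w|\le2K$, the growth of $\eta''$ is irrelevant and Lemma \ref{chain}(c) applies. Here $A_w=A(x)-A(y)$ and $h_w=\sigma'(u)u_x-\sigma'(v)v_y$. The two square terms in $\frac12|h_w|^2$ cancel the part $\frac12|\sigma'|^2$ of $a$. Thus $dF=(I_1+I_2+I_3+I_4)\,dt+dN$, where $N$ is a continuous local martingale and
\begin{align*}
I_1&=-\int_O\eta''(w)\big(b(u)u_x^2+b(v)v_y^2\big)\psi,\\
I_2&=-\int_O\eta'(w)\big(a(u)u_x\psi_x-a(v)v_y\psi_y\big),\\
I_3&=-\int_O\eta'(w)\big(f'(u)u_x-f'(v)v_y\big)\psi,\\
I_4&=-\int_O\eta''(w)\,\sigma'(u)\cdot\sigma'(v)\,u_xv_y\,\psi .
\end{align*}
We have $I_1\le-\mu\int_O\eta''(w)|\nabla w|^2\psi$ and $|I_2|\le C\int_O\eta'(w)|\nabla w|\psi$.

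\medskip
\textbf{Step 2. The flux term and the cross term.}
Let $\theta$ be $\eta$ or $\eta'$, and let $g$ be continuous on $[-K,K]$. For fixed $y$, put
\[
Q(x):=\int_v^{u(t,x)}\theta'(r-v)g(r)\,dr .
\]
Then $Q_x=\theta'(w)g(u)u_x$ and $Q(y)=0$. Also $|Q|\le\theta(w)\max|g|$, because $\theta$ is nondecreasing and vanishes on $(-\infty,0]$. Integration by parts gives
\begin{equation}\label{ibp}
\Big|\int_{-\infty}^y\theta'(w)g(u)u_x\psi\,dx\Big|=\Big|\int_{-\infty}^yQ\psi_x\,dx\Big|\le\max|g|\int_{-\infty}^y\theta(w)\psi\,dx .
\end{equation}
For fixed $x$, the analogous bound holds for $\int_x^\infty\theta'(w)g(v)v_y\psi\,dy$; use $\int_v^u\theta'(u-r)g(r)\,dr$ in place of $Q$.

Taking $\theta=\eta$ and $g=f'$ in these two bounds gives $|I_3|\le CF$. For $I_4$, take $\theta=\eta'$ and $g(r)=\sigma'(r)\cdot\sigma'(v)$ in \eqref{ibp}, multiply by $|v_y|$ and integrate in $y$. This gives $|I_4|\le C\int_O\eta'(w)|v_y|\psi$.

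\medskip
\textbf{Step 3. Conclusion.}
Since $(\eta')^2=\frac32\eta\eta''$, Young's inequality yields a constant $C_0$ such that
\[
I_1+I_2+I_3+I_4\le\int_O\Big(-\mu\eta''(w)|\nabla w|^2+C\eta'(w)|\nabla w|+C\eta(w)\Big)\psi\le C_0F .
\]
Hence $X(t):=e^{-C_0t}F(t)$ is a continuous local supermartingale. It is nonnegative and bounded, so it is a supermartingale. Let $\tau$ be its first zero. By optional stopping,
\[
\E\big[X(t)\mathbf 1_{\{\tau\le t\}}\big]\le\E\big[X(\tau)\mathbf 1_{\{\tau\le t\}}\big]=0\qquad\text{for every }t\ge0 .
\]
By continuity, almost surely $F(t)=0$ for all $t\ge\tau$.
\end{proof}

\subsection{Decay Estimates}\label{decay}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Fix a path on which Lemmas \ref{max}--\ref{mono} hold. For $t\le1$, the left side of \eqref{main} is at most $2K$, while $\Lambda\ge\ln2$. So let $t\ge1$.

\medskip
\textbf{Step 1. Decay of the drop.}
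Since $U$ is nondecreasing in $x$, we have $D\le2\|\phi\|_\infty$. Moreover $\|\phi\|_\infty^2\le\|\phi\|\,\|\phi_x\|$ at almost every time. Lemmas \ref{mono} and \ref{energy} give
\begin{equation}\label{Ddecay}
tD(t)^4\le\int_0^tD(s)^4\,ds\le16\sup_{s\le t}\|\phi(s)\|^2\int_0^t\|\phi_x\|^2\,ds\le C\Lambda(t)^2 .
\end{equation}

\medskip
\textbf{Step 2. Decay of the perturbation.}
Let $L>0$. By \eqref{drop} and \eqref{U}, for a.e.\ $(x,y)$ with $0<y-x<L$,
\[
\phi(t,x)-\phi(t,y)\le D(t)+U(t,y)-U(t,x)\le D(t)+\frac L{\alpha t}.
\]
Averaging over $y\in(x,x+L)$ bounds $\phi(t,x)$ from above, and averaging over $x\in(y-L,y)$ bounds $\phi(t,y)$ from below. An average of $\phi(t)$ over an interval of length $L$ is at most $L^{-1/2}\|\phi(t)\|$ in absolute value. Hence
\[
\|\phi(t)\|_\infty\le D(t)+\frac L{\alpha t}+\frac{\|\phi(t)\|}{\sqrt L}.
\]
Choose $L=t^{1/2}$. By \eqref{Ddecay} and Lemma \ref{energy}, each term on the right is at most $Ct^{-1/4}\Lambda(t)^{1/2}$. Together with \eqref{U2}, this proves \eqref{main}.
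\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Let $u$ be any solution. By Lemma \ref{max}, the events $\Omega_K:=\{\|u(1)\|_\infty\le K\}\in\mathcal F_1$, $K\in\mathbb N$, cover $\Omega$ up to a null set. Fix $K$ with $\PM(\Omega_K)>0$. Under $\PM(\,\cdot\mid\Omega_K)$, the process $u(1+\cdot)$ is a solution for the filtration $\{\mathcal F_{1+t}\}$ and the Brownian motions $B_i(1+\cdot)-B_i(1)$, and its initial value is bounded by $K$. By Theorem \ref{thm2},
\[
\|u(1+t)-u^r(t)\|_\infty=O\big(t^{-1/4}\ln^{1/2}t\big)\quad\text{a.s.\ on }\Omega_K .
\]
By \eqref{U2}, we may replace $u^r(t)$ by $u^r(1+t)$, and the theorem follows.
\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{chain}}]
We mollify in space, as in \cite{Kr1}. Fix a compact interval $J\subset(0,\infty)$. By Definition \ref{def}, $A=\partial_xG_1+G_0$ with $G_0,G_1\in L^2(J\times\R)$ a.s. If $u$ is bounded, we take $G_1=a(u)u_x$ and $G_0=-f(u)_x$. These functions and $h$ are then square integrable up to $t=0$, so \eqref{ito} extends to $t=0$ by continuity and $J$ may contain $0$. In case (b), we add $f(U)_x$ to $G_0$.

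Let $H:=L^2(O,\psi)$. We first note that $\eta'(w)\in C([0,\infty);H)$ and that $\int_O\eta(w)\psi$ is finite and continuous. This is immediate in cases (b) and (c). In case (a), it follows from the Lipschitz continuity of $\eta'$ and from $\eta(U)=\eta'(U)=0$, which gives $|\eta(r)|+|\eta'(r)|^2\le C|r-U|^2$.

Let a superscript $\varepsilon$ denote convolution, in each space variable, with the same standard mollifier on $\R$. At each point of $O$, $w^\varepsilon$ is a real It\^o process with
\[
dw^\varepsilon=A_w^\varepsilon\,dt+h_w^\varepsilon\cdot dB .
\]
Almost surely, $A_w^\varepsilon$ and $|h_w^\varepsilon|$ lie in $L^2(J;H)$, and $\eta'(w^\varepsilon)\in C(J;H)$. Apply the classical It\^o formula to $\eta(w^\varepsilon)$ and multiply by $\psi$. Integrate over bounded subsets of $O$ by the stochastic Fubini theorem, and let these subsets exhaust $O$. One integration by parts then gives \eqref{chainf} for $(w^\varepsilon,A_w^\varepsilon,h_w^\varepsilon)$. There is no boundary term in case (c), because $w^\varepsilon=u^\varepsilon(t,x)-u^\varepsilon(t,y)$ vanishes on the diagonal and $\eta'(0)=0$.

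Now let $\varepsilon\to0$. Almost surely,
\[
w^\varepsilon-w\to0\ \text{ in }C(J;H),\qquad|\nabla w^\varepsilon-\nabla w|+|h_w^\varepsilon-h_w|\to0\ \text{ in }L^2(J;H),
\]
and $G_j^\varepsilon\to G_j$ in $L^2(J\times\R)$. The first limit holds because $\phi(J)$ is compact in $L^2(\R)$ and $\|U^\varepsilon-U\|\le\varepsilon\|U_x\|$. Since $\eta''$ is bounded and continuous, $\eta''(w^\varepsilon)\to\eta''(w)$ boundedly and locally in measure. Consequently $\eta'(w^\varepsilon)\to\eta'(w)$ in $C(J;H)$ and $\nabla\eta'(w^\varepsilon)\to\nabla\eta'(w)$ in $L^2(J;H)$.

As $|\nabla\psi|\le2\psi$, these limits show that the left side and the time integrals in \eqref{chainf} converge almost surely. The integrands of the stochastic integrals converge almost surely in $L^2(J;\ell^2)$, so those integrals converge in probability, uniformly on $J$. This proves \eqref{chainf}.
\end{proof}

\end{document}
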